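\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator*{\avg}{avg}

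\title{Universality at large scales for conjugation invariant generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu, Domat, Gao, Prasanna and Wright found quasi-flats of every finite dimension in many Cayley graphs with conjugation invariant generating sets, including those of free groups with separable elements and mapping class groups with reducible elements. We show that these graphs contain every finite metric space, with distortion arbitrarily close to $1$, at every sufficiently large scale. Hence each of their asymptotic cones contains an isometric copy of every separable metric space.

We also show that all of these graphs contain a bi-Lipschitz copy of one of them, the free group of rank two with its bi-invariant word metric. This is the strongest quasi-isometric embedding theorem that holds for the whole class. Neither result needs a WPD element. Finally, the rescaling cannot be avoided: there is a locally finite graph that does not coarsely embed into this free group.
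\end{abstract}

\maketitle

\section{Introduction}

This paper asks which metric spaces can be found in the Cayley graph of a group with respect to a conjugation invariant generating set. For groups with suitable hyperbolic actions, we show that after rescaling all finite metric spaces can be found, and that without rescaling a single example governs the whole class.

\subsection{The Cayley graphs we consider}
Let $S$ be a conjugation invariant generating set for a group $G$. We take $S$ to be symmetric, write $\|g\|_S$ for word length, and identify $\Cay(G,S)$ with its vertex set. The metric $d_S(g,h)=\|gh^{-1}\|_S$ is bi-invariant, so
\begin{equation}\label{E:prod}
d_S(g_1\cdots g_k,\,h_1\cdots h_k)\le \sum_{i=1}^k d_S(g_i,h_i).
\end{equation}

Building on Brandenbursky-Gal-K\c{e}dra-Marcinkowski \cite{BGKM}, Chu-Domat-Gao-Prasanna-Wright \cite[Theorems 1.2 and 1.6]{CDGPW} proved that $\Z^m$ quasi-isometrically embeds into $\Cay(G,S)$ for each $m$ in two situations. In the first, $G$ has a non-elementary action on a hyperbolic space with a WPD element, and $S$ consists of elliptic elements. In the second, $G$ is the free group $F_n$ and $S$ is the set $\sep_n$ of elements lying in a proper free factor. They proposed determining which other spaces embed, and studying the asymptotic cones \cite[Section 1.8]{CDGPW}. We take up both problems, for a larger class of examples.

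For loxodromic elements of a group acting on a hyperbolic space, Bestvina-Fujiwara \cite{BF} write $f\sim f'$ if arbitrarily long segments of a quasi-axis of $f$ can be moved by elements of the group to within a fixed distance of a quasi-axis of $f'$, with matching orientations.

\begin{definition}
A group $G$ with a conjugation invariant generating set $S$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(A)] $G$ acts on a geodesic hyperbolic space $X$, there are independent loxodromic elements $g_1\not\sim g_2$, and $\sup_{s\in S}\inf_{x\in X}d_X(x,sx)<\infty$.
\item[(B)] $G=F_n$ with $n\ge2$, and $S\subset\sep_n$.
\end{enumerate}
\end{definition}

A non-elementary action with a WPD element has such a pair $g_1,g_2$; see \cite[Proposition 6]{BF} and \cite[Section 4.4]{CDGPW}. Moreover, an elliptic isometry moves some point a distance bounded in terms of the hyperbolicity constant. So both situations above are admissible. In particular this covers the examples of \cite[Corollary 1.3]{CDGPW}: mapping class groups and $\operatorname{Out}(F_n)$ with reducible elements, and surface groups with non-filling curves. It also covers acylindrically hyperbolic groups generated by finitely many conjugacy classes.

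\begin{remark}
That WPD should not be needed for quasi-flats is suggested in \cite[Remark 1.5]{CDGPW}. The condition $g_1\not\sim g_2$, on the other hand, cannot be dropped, since every element of $\operatorname{PSL}_2(\R)$ is a product of two rotations of the hyperbolic plane.
\end{remark}

\subsection{From quasi-flats to all finite metric spaces}
Our first result says that at large scales there is no restriction at all on finite configurations.

\begin{theorem}\label{T:universal}
Let $(G,S)$ be admissible, let $Y$ be a finite metric space, and let $\epsilon>0$. For every sufficiently large $\lambda$ there is a map $f:Y\to G$ such that
\[
\lambda\, d_Y(y,y')\le d_S(f(y),f(y'))\le(1+\epsilon)\lambda\, d_Y(y,y')\qquad\text{for all }y,y'\in Y.
\]
\end{theorem}

\begin{corollary}\label{C:cones}
If $(G,S)$ is admissible, then every asymptotic cone of $\Cay(G,S)$ contains an isometric copy of every separable metric space.
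\end{corollary}

The proof goes as follows. It is enough to handle finite subsets of $\ell^\infty_n=(\R^n,\|\cdot\|_\infty)$ with distortion independent of $n$. We store the $k$-th coordinate as a slight bias in the parities of blocks of a random string, using blocks of a different length for each $k$. One edit can change a parity at every length at once, so moving in all $n$ coordinates costs little more than moving in one. A word that is nearly invariant under all permutations of its letters then turns the random string into a single group element, and counting quasi-morphisms give the lower bounds.

\subsection{The smallest example}
Let $\cF$ be the Cayley graph of $F_2=\langle a,b\rangle$ with respect to the conjugates of $a^{\pm1}$ and $b^{\pm1}$. We write $\|\cdot\|$ and $d$ for its norm and metric. Our second result involves no rescaling.

\begin{theorem}\label{T:embed}
If $(G,S)$ is admissible, then there are a homomorphism $\iota:F_2\to G$ and a constant $C$ such that
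\[
C^{-1}\|h\|\le\|\iota(h)\|_S\le C\|h\|\qquad\text{for all }h\in F_2.
\]
\end{theorem}

The graph $\cF$ is itself admissible. It even satisfies the hypotheses of \cite[Theorem 1.2]{CDGPW}, using the Bass-Serre tree of $\langle a\rangle*\langle b\rangle$. So no stronger quasi-isometric embedding theorem holds under either set of hypotheses.

\begin{corollary}\label{C:optimal}
A metric space quasi-isometrically embeds into $\Cay(G,S)$ for all admissible $(G,S)$ if and only if it quasi-isometrically embeds into $\cF$. In particular, every admissible Cayley graph contains a bi-Lipschitz copy of $\bigoplus_\N\Z$ with the $\ell^1$ metric, and of every countable median graph.
\end{corollary}

For the second sentence, these spaces embed isometrically into the Hamming cube of finitely supported binary sequences, using one coordinate for each hyperplane, and this cube embeds isometrically into $\cF$ by \cite[Section 3]{BGKM}. Thus the quasi-flats $\Z^m$ can be chosen with constants independent of $m$.

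To prove Theorem \ref{T:embed} we build a quasi-morphism from $G$ to $\cF$ that is left inverse to $\iota$. It reads off, in order, the translates of certain marked paths that a geodesic passes. Two nearby geodesics may disagree about which translates they pass. We control this by deciding with a random threshold.

\subsection{Rescaling is necessary}
The natural common strengthening of Theorems \ref{T:universal} and \ref{T:embed} would be that every separable metric space quasi-isometrically embeds into every admissible Cayley graph. This is false, even for coarse embeddings.

\begin{theorem}\label{T:no}
Suppose that $G$ is a torsion-free hyperbolic group and $S$ is a generating set made up of finitely many conjugacy classes, or that $G=F_2$ and $S=\sep_2$. Then $\bigoplus_\N\Z$ with the $\ell^\infty$ metric does not coarsely embed into $\Cay(G,S)$. There is also a connected locally finite graph that does not coarsely embed into $\Cay(G,S)$.
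\end{theorem}

The proof combines Sela's stability theorem \cite{Sela} with the interlacing argument that Raynaud \cite{Ray} and Kalton \cite{Kal} used for stable metric spaces.

\subsection{The edge splitting graph}
For $n\ge3$, the edge splitting graph $\mathcal{ES}_n$ of $F_n$ contains a quasi-isometrically embedded copy of $\Cay(F_{n-1},\sep_{n-1})$ by \cite[Section 3.2]{CDGPW}. We therefore get the following strengthening of the quasi-flats of Sabalka-Savchuk \cite{SS}.

\begin{corollary}
For $n\ge3$, the graph $\cF$ quasi-isometrically embeds into $\mathcal{ES}_n$. Hence all finite metric spaces embed into $\mathcal{ES}_n$, after rescaling, with uniformly bounded distortion.
\end{corollary}

\subsection{Previous work}
Cubes and trees were embedded into $\cF$ in \cite{BGKM}. Asymptotic cones of bi-invariant metrics are studied in \cite{CZ,KL1,KLN}. Infinite dimensional flats with the supremum norm are known for Hofer's metric \cite{PS}. K\c{e}dra-Libman \cite{KL2} showed that the inclusion of a proper finite index subgroup of a free group is never a quasi-isometric embedding for the bi-invariant metrics, so the choice of $\iota$ matters even when $G$ is free. Our construction is a noncommutative version of Fujiwara's counting quasi-morphisms \cite{Fuj,BF}, and is in the spirit of the extension theorem of Hull-Osin \cite{HO}.

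On positive words, $d$ is the edit distance with insertions and deletions. Edit distance is known to require unbounded distortion in $L^1$ \cite{KN,KR}, and the growth rate was recently determined up to a constant in the exponent \cite{OAI}. Those arguments, like ours, use the low cost of shifting a word. Proposition \ref{P:words} shows that binary edit distance contains all finite metric spaces with bounded distortion, which we have not seen elsewhere. The analogous fact for transportation metrics over Hamming cubes is due to Bourgain \cite{Bou}. Lemma \ref{L:riesz} is a variant of his result in which the lower bounds come from intervals of coordinates. Lemma \ref{L:symmetric} is modelled on the nesting arguments in the theory of loosely Bernoulli transformations \cite{ORW}.

\subsection{Final remarks}
The scale required in Theorem \ref{T:universal} depends on $Y$, and the graph in Theorem \ref{T:no} has unbounded valence. We do not know whether every bounded valence graph, or every finitely generated group, quasi-isometrically embeds into $\cF$. We also do not know whether Theorem \ref{T:no} holds for $\sep_n$ with $n\ge3$, or for mapping class groups with reducible elements.

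\section{Free groups}\label{S:free}

\subsection{Background}
A word in $a,b$ is \emph{positive} if it involves no inverses. For words $v,v'$ in any alphabet, let $\ed(v,v')$ be the least number of insertions and deletions of letters that turn $v$ into $v'$. By \eqref{E:prod}, we have $d\le\ed$ on positive words.

Let $\cW$ be any set of nonempty positive words. For $g\in F_2$, let $c_\cW(g)$ be the largest number of disjoint subwords of the reduced word $g$ that belong to $\cW$, and set $q_\cW(g)=c_\cW(g)-c_\cW(g^{-1})$. This is a counting quasi-morphism in the sense of Brooks and Epstein-Fujiwara; see \cite[Section 2.3]{scl}. What matters for us is that the following bound does not depend on $\cW$.

\begin{lemma}\label{L:count}
The function $q_\cW$ is $6$-Lipschitz on $\cF$.
\end{lemma}

\begin{proof}
Write $c=c_\cW$ and $q=q_\cW$. If there is no cancellation in $gh$, then $c(gh)-c(g)-c(h)$ is $0$ or $1$, so $|q(gh)-q(g)-q(h)|\le1$. Since $q(g^{-1})=-q(g)$, it follows that $q$ has defect at most $3$, and that $|q(s)|\le3$ for each reduced word $s=tlt^{-1}$ with $l$ a letter. So $q$ changes by at most $6$ along an edge.
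\end{proof}

The rest of this section proves the following.

\begin{proposition}\label{P:words}
Let $Y\subset\Q^n$ be finite. There are $\lambda>0$ and positive words $v_y$, $y\in Y$, such that for all $y,y'\in Y$ and all integers $r\ge1$,
\[
r\lambda\|y-y'\|_\infty\le d(v_y^r,v_{y'}^r)\le\ed(v_y^r,v_{y'}^r)\le84\,r\lambda\|y-y'\|_\infty .
\]
\end{proposition}

After rescaling we may assume that $\sum_k|y_k|\le1$ for all $y\in Y$.

\subsection{Parities at many scales}
Let $M=4^n$ and order $J=\{1,\dots,M\}^n$ lexicographically. For $1\le k\le n$, let $\cB_k$ be the partition of $J$ according to the first $k$ coordinates. It consists of $M^k$ intervals of equal size, which we call \emph{blocks}. Let $B_k(j)$ be the block of $\cB_k$ containing $j$.

Let $\Omega$ be the set of strings $\omega=(\omega_j)_{j\in J}$ with letters $\omega_j=(\omega_{j,1},\dots,\omega_{j,n})\in\{\pm1\}^n$. Give $\Omega$ the metric $\Ham(\omega,\omega')=\#\{j:\omega_j\ne\omega'_j\}$. In this section $\E$ denotes the uniform average over $\Omega$. Define
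\[
\chi_B(\omega)=\prod_{j\in B}\omega_{j,k}\quad(B\in\cB_k),\qquad h_k=\avg_{B\in\cB_k}\chi_B=\avg_{j\in J}\chi_{B_k(j)}.
\]
The functions $\chi_B$, over all blocks of all levels, involve disjoint sets of bits. So they are independent uniform signs.

\begin{lemma}\label{L:riesz}
If $\Phi:\Omega\to\R$ is $1$-Lipschitz, then $\sum_{k=1}^n|\E[\Phi h_k]|\le3$.
\end{lemma}

\begin{proof}
Say that $T:\Omega\to\R$ is \emph{balanced at $j$} if its average over $\omega_j$ vanishes for every value of the other letters. Since $\Phi$ differs by at most $1$ from its average over $\omega_j$, any such $T$ satisfies
\begin{equation}\label{E:balanced}
|\E[\Phi T]|\le\E|T|.
\end{equation}
Choose signs $e_k$ with $e_k\E[\Phi h_k]\ge0$, and form the Riesz products
\[
\Pi_j=\prod_{k=1}^n\bigl(1+e_k\chi_{B_k(j)}\bigr)\ge0 .
\]
When the other letters are fixed, $\chi_{B_k(j)}=\pm\omega_{j,k}$. So $\Pi_j-1$ is balanced at $j$, and $\E|\Pi_j-1|\le2$. By \eqref{E:balanced}, $|\E[\Phi(\Pi_j-1)]|\le2$. Expanding the products gives
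\[
\avg_{j\in J}(\Pi_j-1)=\sum_{k=1}^n e_kh_k+\sum_{|I|\ge2}\pm T_I,\qquad T_I=\avg_{j\in J}\prod_{i\in I}\chi_{B_i(j)},
\]
where $I$ runs over subsets of $\{1,\dots,n\}$. It remains to show that $|\E[\Phi T_I]|\le2^{-n}$ when $|I|\ge2$.

Let $k=\min I$ and $l=\max I$. Then $T_I$ is the average over $B\in\cB_k$ of the functions
\[
T_{I,B}=\avg_{j\in B}\prod_{i\in I}\chi_{B_i(j)}.
\]
For any $j\in B$, flipping the bit $\omega_{j,k}$ changes the sign of $T_{I,B}$, so $T_{I,B}$ is balanced at $j$. Also $T_{I,B}$ is an average of $M^{l-k}$ orthonormal functions, one for each block of $\cB_l$ inside $B$. Hence $\E|T_{I,B}|\le M^{-(l-k)/2}\le2^{-n}$, and \eqref{E:balanced} finishes the proof.
\end{proof}

For $y\in Y$, let $\mu_y$ be the probability measure on $\Omega$ with density $1+\sum_ky_kh_k$. Then
\begin{equation}\label{E:bias}
\int\sum_{B\in\cB_k}\chi_B\,d\mu_y=y_k .
\end{equation}
All the masses are rational. So there are an integer $K$ and, for each $y$, a list $\omega^{y,1},\dots,\omega^{y,K}$ in which every $\omega\in\Omega$ appears $K\mu_y(\omega)$ times.

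By Lemma \ref{L:riesz} and Kantorovich-Rubinstein duality, the cost of transporting $\mu_y$ to $\mu_{y'}$ is at most $3\|y-y'\|_\infty$. By Birkhoff's theorem on doubly stochastic matrices, an optimal transport is given by a matching of the two lists. Thus for all $y,y'\in Y$ there is a permutation $\pi$ of $\{1,\dots,K\}$ with
\begin{equation}\label{E:transport}
\frac1K\sum_{i=1}^K\Ham(\omega^{y,i},\omega^{y',\pi(i)})\le3\|y-y'\|_\infty .
\end{equation}

\subsection{Almost symmetric words}
The permutation $\pi$ depends on the pair $y,y'$, and reordering a product in a free group is expensive. The next lemma deals with this. Permutations act on words letter by letter.

\begin{lemma}\label{L:symmetric}
For every $K$ and $\beta>0$ there is a nonempty word $P$ in the letters $1,\dots,K$, using each letter equally often, such that $\ed(P,\pi P)\le\beta|P|$ for every permutation $\pi$.
\end{lemma}

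\begin{proof}
List the permutations as $\pi_1,\dots,\pi_t$, fix an integer $L\ge4t/\beta$, and define
\[
P_0=12\cdots K,\qquad P_{j+1}=\bigl((\pi_1P_j)(\pi_2P_j)\cdots(\pi_tP_j)\bigr)^L .
\]
Let $\beta_j=\max_{\pi,\pi'}\ed(\pi P_j,\pi'P_j)/|P_j|$, so $\beta_0\le2$.

Both $\pi P_{j+1}$ and $\pi'P_{j+1}$ are $L$-th powers of a product of the same $t$ pieces $\pi_iP_j$, in possibly different orders. Move fewer than $t$ pieces from the front of the second word to its end, so that the two words begin with the same piece. This costs at most $2|P_{j+1}|/L$. Now one piece in every $t$ agrees, and each of the others can be corrected at cost at most $\beta_j|P_j|$. Therefore
\[
\beta_{j+1}\le(1-1/t)\beta_j+2/L,
\]
and so $\beta_j\le2(1-1/t)^j+2t/L$. Take $P=P_j$ with $j$ large.
\end{proof}

\subsection{Proof of Proposition \ref{P:words}}
Number the pairs $(j,\xi)\in J\times\{\pm1\}^n$ from $1$ to $Q-1$, and give the pair with number $i$ the \emph{code word}
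\[
u_{j,\xi}=b^2a^iba^{Q-i}.
\]
Any two code words have edit distance at most $2$. For $\omega\in\Omega$ let $W(\omega)=\prod_{j\in J}u_{j,\omega_j}$, in the order of $J$. These words have a common length $L_0$, and
\[
\ed(W(\omega),W(\omega'))\le2\Ham(\omega,\omega').
\]
Choose $\beta>0$ so that $\beta L_0\le\|y-y'\|_\infty$ for all distinct $y,y'\in Y$. Take $P$ from Lemma \ref{L:symmetric} and put $N=|P|$. Define $v_y$ by substituting $W(\omega^{y,i})$ for each letter $i$ of $P$.

\medskip
\textbf{Upper bound.} Given $y\ne y'$, take $\pi$ as in \eqref{E:transport}. Let $v'$ be the result of substituting $W(\omega^{y',\pi(i)})$ for each letter $i$ of $P$. Each letter occurs $N/K$ times, so $\ed(v_y,v')\le6N\|y-y'\|_\infty$. On the other hand, $v'$ and $v_{y'}$ come from $\pi P$ and $P$ by the same substitution, so $\ed(v',v_{y'})\le\beta NL_0$. Hence
\[
\ed(v_y^r,v_{y'}^r)\le r\,\ed(v_y,v_{y'})\le7rN\|y-y'\|_\infty .
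\]

\textbf{Lower bound.} Let $\cW_k$ be the set of words $\prod_{j\in B}u_{j,\omega_j}$ with $B\in\cB_k$ and $\chi_B(\omega)=1$. In a product of code words, $b^2$ occurs only at the start of a code word. All code words have the same length, and each determines its pair $(j,\xi)$. So the subwords of $v_y^r$ that belong to $\cW_k$ are exactly the parts of the factors $W(\omega)$ indexed by blocks $B\in\cB_k$ with $\chi_B(\omega)=1$. These are pairwise disjoint, and $v_y^{-r}$ has no positive subwords. By \eqref{E:bias},
\[
q_{\cW_k}(v_y^r)=rN\int\sum_{B\in\cB_k}\frac{1+\chi_B}{2}\,d\mu_y=\frac{rN}2(M^k+y_k).
\]
Lemma \ref{L:count} now gives $d(v_y^r,v_{y'}^r)\ge rN|y_k-y'_k|/12$ for every $k$. The proposition follows with $\lambda=N/12$. \qed

\section{Free subgroups from hyperbolic actions}\label{S:hyp}

In this section $(G,S)$ is admissible. We prove Theorem \ref{T:embed}, and then deduce Theorem \ref{T:universal} and Corollary \ref{C:cones}.

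\subsection{Background}
We need loxodromic elements $f_1,\dots,f_4\in G$ such that the eight elements $f_i^{\pm1}$ are pairwise inequivalent under $\sim$. We call these eight elements \emph{colors}.

In case (A) we may assume that $X$ is a graph, by joining points at distance at most $1$. Then \cite[Proposition 2]{BF} provides loxodromic elements $f_1,f_2,\dots$ with $f_i\not\sim f_i^{-1}$ and $f_i\not\sim f_j^{\pm1}$ for $i\ne j$, and we use the first four. In case (B), let $X$ be the Cayley tree for a basis $a_1,\dots,a_n$. As in \cite[Section 2.2]{CDGPW}, we take
\[
f_i=a_1^{i+1}a_2^{i+1}\cdots a_n^{i+1}a_1 .
\]
Here the colors are distinguished by the exponent of $a_2$ along their axes.

Write $|x-y|$ for distance in $X$ and $(x|y)_p$ for the Gromov product. Fix a basepoint $o$, and $\delta>0$ such that $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$ for all points. We will later fix a large integer $m$. An \emph{arm} of color $c$ is a pair $(go,gc^mo)$ with $g\in G$. Let $\ell$ and $L$ be the least and greatest of the numbers $|o-c^mo|$, so $\ell\to\infty$ with $m$.

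A sequence $(x_0,\dots,x_k)$ is \emph{$R$-aligned} if $\sum_i|x_{i-1}-x_i|\le|x_0-x_k|+R$. An arm $(p,q)$ \emph{lies on} a pair $(x,y)$, with constant $R$, if $(x,p,q,y)$ is $R$-aligned. In that case $|x-q|\ge|x-p|+|p-q|-R$, and we call the interval $[\,|x-p|,|x-q|\,]$ the \emph{shadow} of the arm.

\begin{lemma}\label{L:arms}
\leavevmode
\begin{enumerate}
\item There is $R_0$ such that the following holds for all large $m$. If $c_1,c_2,\dots$ are colors with $c_{i+1}\ne c_i^{-1}$, then the points $y_i=c_1^m\cdots c_i^mo$ satisfy $(y_i|y_k)_{y_j}\le R_0$ whenever $0\le i\le j\le k$.
\item For every $R$ there is $\kappa$, independent of $m$, such that if two arms of different colors lie on the same pair with constant $R$, then their shadows overlap in length at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequivalent elements have distinct attracting fixed points. So the products $(y_{i-1}|y_{i+1})_{y_i}$ are bounded by some $E$ independent of $m$. Once $\ell>2E+3\delta$, the usual local-to-global argument gives (1) with $R_0=E+2\delta$.

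Suppose that $(go,gc^mo)$ lies on $(x,y)$. Its endpoints are within $R+O(\delta)$ of the points of a geodesic $[x,y]$ given by the ends of its shadow. By the Morse lemma, the quasi-geodesic $(gc^io)_{0\le i\le m}$ fellow travels that part of $[x,y]$ with matching orientation, at a distance independent of $m,g,x,y$. Arbitrarily long overlaps between shadows of colors $c$ and $c'$ would therefore give $c\sim c'$. This proves (2).
\end{proof}

We also use the chain construction behind visual metrics. Fix $\alpha>0$ with $e^{\alpha\delta}\le\sqrt2$, and for $p,x,y\in X$ set
\[
\sigma_p(x,y)=\inf\Bigl\{\sum_{i=1}^ke^{-\alpha(x_{i-1}|x_i)_p}:k\ge1,\ x_0=x,\ x_k=y\Bigr\}.
\]
This is symmetric and $G$-invariant, it satisfies the triangle inequality, and
\begin{equation}\label{E:visual}
\tfrac12e^{-\alpha(x|y)_p}\le\sigma_p(x,y)\le e^{-\alpha(x|y)_p}.
\end{equation}
The lower bound is the standard induction on $k$. In a chain with sum $\Sigma$, remove a link so that each remaining part has sum at most $\Sigma/2$. The inductive hypothesis and two uses of the hyperbolicity inequality then give $e^{-\alpha(x|y)_p}\le2\Sigma$.

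\subsection{Markers}
Assign to each letter $l$ a \emph{first color} $c_l$ and a \emph{second color} $c'_l$ as follows. Each color appears exactly once.
\[
\begin{array}{c|cccc}
l&a&b&a^{-1}&b^{-1}\\ \hline
c_l&f_1&f_3&f_2^{-1}&f_4^{-1}\\
c'_l&f_2&f_4&f_1^{-1}&f_3^{-1}
\end{array}
\]
The homomorphism of Theorem \ref{T:embed} will be given by $\iota(l)=c_l^m(c'_l)^m$.

A \emph{marker} with label $l$ is a triple
\[
\mu=(p,z,q)=(gc_l^{-m}o,\ go,\ g(c'_l)^mo),\qquad g\in G.
\]
It has a first arm $(p,z)$ of color $c_l$ and a second arm $(z,q)$ of color $c'_l$. Its reverse $\bar\mu=(q,z,p)$ is a marker with label $l^{-1}$. The \emph{score} of $\mu$ for a pair $(x,y)$ is
\[
\nu(\mu;x,y)=\min\{\sigma_p(x,q),\sigma_q(p,y)\}=\nu(\bar\mu;y,x).
\]
Put $\eta=\frac18e^{-\alpha R_0}$, and call $\mu$ \emph{visible} for $(x,y)$ if $\nu(\mu;x,y)>\eta$. Its \emph{position} is then $|x-z|$.

We now fix the constants. Let $R_1=\alpha^{-1}\log(1/\eta)\ge R_0$ and $R=6R_1+2\delta$, and take $\kappa$ from Lemma \ref{L:arms}(2). None of these depends on $m$. Fix $m>R+3$ so large that Lemma \ref{L:arms}(1) holds and
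\[
\Lambda:=\ell-R>2\kappa+R .
\]

\begin{lemma}\label{L:visible}
Let $\mu=(p,z,q)$ be visible for $(x,y)$, with position $t$.
\begin{enumerate}
\item The sequence $(x,p,z,q,y)$ is $R$-aligned. In particular $\Lambda\le t\le|x-y|-\Lambda$, and the two arms of $\mu$ lie on $(x,y)$ with shadows containing $[t-\Lambda,t]$ and $[t,t+\Lambda]$.
\item If $\mu'$ is also visible, with position $t'$, and $|t-t'|\le\Lambda$, then $|t-t'|\le\kappa$ and the two markers have the same label.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:visual}, both $(x|q)_p$ and $(p|y)_q$ are at most $R_1$. Also $(p|q)_z\le R_0$, so $|p-q|\ge2\ell-2R_0$. Thus $(y|q)_p=|p-q|-(p|y)_q>R_1+\delta$, and hyperbolicity forces $(x|y)_p\le R_1+\delta$. Adding the bounds on $(x|y)_p$, $(p|y)_q$ and $(p|q)_z$ gives (1).

For (2), suppose $t\le t'$. The shadows of the second arm of $\mu$ and the first arm of $\mu'$ both contain $[t,t']$. No second color is a first color, so $t'-t\le\kappa$. The shadows of the two first arms then overlap in length at least $\Lambda-\kappa>\kappa$. So these arms have the same color, and the labels agree.
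\end{proof}

It follows that $|t-t'|\le\Lambda$ is an equivalence relation on the markers visible for $(x,y)$. We call its classes \emph{clusters}. Each cluster has a label, and the clusters are ordered by position. At most $1+T/\Lambda$ clusters have a position in any given interval of length $T$.

If $A$ is a set of markers visible for $(x,y)$, let $w_x(A)\in F_2$ be the product, in order, of the labels of the clusters that meet $A$. Positions are measured from $x$, so $w_x(A)$ does not depend on $y$. If $A'$ is another set of markers visible for $(x,y)$, then by \eqref{E:prod}
\begin{equation}\label{E:clusters}
d(w_x(A),w_x(A'))\le\#\{\text{clusters meeting exactly one of }A,A'\}.
\end{equation}
The position $t$ of a visible marker and the position $\bar t$ of its reverse, for $(y,x)$, satisfy
\begin{equation}\label{E:reverse}
|x-y|\le t+\bar t\le|x-y|+R.
\end{equation}
Since $\Lambda>\kappa+R$, reversal takes clusters to clusters and reverses their order. Hence $w_y(\bar A)=w_x(A)^{-1}$.

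\subsection{A quasi-morphism with values in the free group}
Choose $\theta$ uniformly at random in $[2\eta,3\eta]$, and let $\E$ now denote the average over $\theta$. Define
\[
A_\theta(x,y)=\{\mu:\nu(\mu;x,y)>\theta\},\qquad\rho(x,y)=w_x(A_\theta(x,y))\in F_2 .
\]
For fixed $x,y$, this is a step function of $\theta$. For every $\theta$ and every $g\in G$,
\[
\rho(gx,gy)=\rho(x,y)\qquad\text{and}\qquad\rho(y,x)=\rho(x,y)^{-1}.
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{L:triangle}
There is $D$ such that $\E\,\|\rho(x_1,x_2)\rho(x_2,x_3)\rho(x_3,x_1)\|\le D$ for all $x_1,x_2,x_3\in X$.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ let $T_i=(x_j|x_k)_{x_i}$, so that $T_i+T_j=|x_i-x_j|$. Put $B=L+R_1$. Let $A_{ij}$ be the set of markers in $A_\theta(x_i,x_j)$ with position at most $T_i-B$, and let $u_{ij}=w_{x_i}(A_{ij})$.

By \eqref{E:reverse}, the markers in $\bar A_{ji}$ have position at least $T_i+B$ for $(x_i,x_j)$. Conversely, every marker in $A_\theta(x_i,x_j)$ with position at least $T_i+B+R$ is in $\bar A_{ji}$. As $B>\kappa$, no cluster meets both $A_{ij}$ and $\bar A_{ji}$, so $w_{x_i}(A_{ij}\cup\bar A_{ji})=u_{ij}u_{ji}^{-1}$. By \eqref{E:clusters},
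\begin{equation}\label{E:legs}
d\bigl(\rho(x_i,x_j),u_{ij}u_{ji}^{-1}\bigr)\le1+(2B+R)/\Lambda .
\end{equation}

Next we compare $u_{ij}$ with $u_{ik}$. Let $\mu=(p,z,q)$ be any marker with $t=|x_i-z|\le T_i-B$. Then $(x_j|x_k)_q\ge T_i-t-L$. By the triangle inequality for $\sigma_q$ and \eqref{E:visual},
\begin{equation}\label{E:decay}
|\nu(\mu;x_i,x_j)-\nu(\mu;x_i,x_k)|\le\sigma_q(x_j,x_k)\le\eta\,e^{-\alpha(T_i-B-t)}\le\eta .
\end{equation}
Since $\theta\ge2\eta$, all markers in $A_{ik}$ are therefore visible for $(x_i,x_j)$, and we may apply \eqref{E:clusters} using the clusters of that pair.

Consider such a cluster, and let $Z$ be the set of its markers with position at most $T_i-B$. Assume $Z$ is nonempty, and let $t_Z$ be the supremum of their positions. The cluster meets $A_{ij}$ exactly when $\theta<\sup_{\mu\in Z}\nu(\mu;x_i,x_j)$, and it meets $A_{ik}$ exactly when $\theta<\sup_{\mu\in Z}\nu(\mu;x_i,x_k)$. By \eqref{E:decay}, the probability that just one of these happens is at most $e^{-\alpha(T_i-B-t_Z)}$. The numbers $t_Z$ are at most $T_i-B$ and are at least $\Lambda$ apart. Summing over clusters gives
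\begin{equation}\label{E:sameleg}
\E\,d(u_{ij},u_{ik})\le(1-e^{-\alpha\Lambda})^{-1}.
\end{equation}
Finally, bi-invariance gives
\[
\|u_{12}u_{21}^{-1}\,u_{23}u_{32}^{-1}\,u_{31}u_{13}^{-1}\|\le d(u_{21},u_{23})+d(u_{32},u_{31})+d(u_{12},u_{13}),
\]
so the lemma follows from \eqref{E:legs} and \eqref{E:sameleg}.
\end{proof}

\begin{lemma}\label{L:read}
For all $h\in F_2$ and all $\theta$, we have $\rho(o,\iota(h)o)=h$.
\end{lemma}

\begin{proof}
No marker is visible for $(o,o)$, so assume that $h=l_1\cdots l_k$ is reduced and nontrivial. Let $c_1,\dots,c_{2k}$ be the colors $c_{l_1},c'_{l_1},\dots,c_{l_k},c'_{l_k}$. No two consecutive ones are inverse, so Lemma \ref{L:arms}(1) applies to the points $y_0=o,\dots,y_{2k}=\iota(h)o$. Together with \eqref{E:visual}, it shows that the marker $\mu_i=(y_{2i-2},y_{2i-1},y_{2i})$, which has label $l_i$, has score at least $4\eta>\theta$ for $(y_0,y_{2k})$.

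Let $t_j=|y_0-y_j|$. By Lemma \ref{L:visible}, each arm $(y_{j-1},y_j)$ lies on $(y_0,y_{2k})$, and its shadow $[t_{j-1},t_j]$ has length at least $\Lambda$. So $\mu_1,\dots,\mu_k$ belong to distinct clusters, in this order. We must show that there are no other clusters.

Let $\mu$ be visible, with position $t\in[t_{j-1},t_j]$. One of its two arms has color different from $c_j$, so by Lemma \ref{L:arms}(2), $t$ is within $\kappa$ of $t_{j-1}$ or of $t_j$. Change $j$ if necessary so that $|t-t_j|\le\kappa$. Then $0<j<2k$ by Lemma \ref{L:visible}(1). The shadow of the first arm of $\mu$ overlaps $[t_{j-1},t_j]$ in length at least $\Lambda-\kappa>\kappa$. Hence $c_j$ is a first color, $j$ is odd, and $\mu$ is in the cluster of $\mu_{(j+1)/2}$.
\end{proof}

\begin{lemma}\label{L:generators}
There is $D'$ such that for each $s\in S$ there is a point $x$ with $\|\rho(x,sx)\|\le D'$ for all $\theta$.
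\end{lemma}

\begin{proof}
In case (A) we can choose $x$ with $|x-sx|$ uniformly bounded, and this bounds the number of clusters.

In case (B), assume $s\ne1$ and take a vertex $x$ on the axis of $s$. Then $[x,sx]$ spells a cyclically reduced conjugate of $s$. We claim that no marker is visible for $(x,sx)$. Otherwise some arm lies on $(x,sx)$. As $X$ is a tree, $[x,sx]$ contains the segment spanned by this arm, except for pieces of length at most $R/2$ at its ends. Since $m>R+3$, the segment $[x,sx]$ then spells a word containing some $f_i^{\pm1}$.

The pairs of adjacent letters in $f_i^{\pm1}$ contribute a cycle through all $2n$ vertices to the Whitehead graph of $s$. But Whitehead's lemma says that the Whitehead graph of a separable element is disconnected or has a cut vertex \cite{Sta}. This contradiction is the same one used in \cite[Section 2.2]{CDGPW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:embed}]
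The upper bound holds because $\iota$ is a homomorphism and $S$ is conjugation invariant. For the lower bound, set $\phi(g)=\rho(o,go)$. Lemma \ref{L:triangle}, applied to $o$, $go$ and $gg'o$, gives
\[
\E\,d\bigl(\phi(gg'),\phi(g)\phi(g')\bigr)\le D .
\]
For $s\in S$, take $x$ as in Lemma \ref{L:generators}. Applying Lemma \ref{L:triangle} twice, $\phi(s)$ has expected distance at most $2D$ from
\[
\rho(o,x)\rho(x,sx)\rho(sx,so)=\rho(o,x)\rho(x,sx)\rho(o,x)^{-1}.
\]
Thus $\E\|\phi(s)\|\le2D+D'$, and by induction $\E\|\phi(g)\|\le(3D+D')\|g\|_S$ for all $g\in G$. Now take $g=\iota(h)$ and use Lemma \ref{L:read}.
\end{proof}

\subsection{Finite metric spaces and asymptotic cones}
The \emph{distortion} of an injective map is the product of its Lipschitz constant and that of its inverse. To make the distortion close to $1$ we use the following Ramsey-type theorem.

\begin{theorem}[Matou\v{s}ek \cite{Mat}]\label{T:Mat}
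For every finite metric space $Y$, every $K$ and every $\epsilon>0$, there is a finite metric space $Y'$ with the following property. If $f$ is a map of distortion less than $K$ from $Y'$ to any metric space, then there is a map $g:Y\to Y'$ such that both $g$ and $f|_{g(Y)}$ have distortion at most $1+\epsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:universal}]
By \eqref{E:prod}, the sequence $d_S(g^r,h^r)$ is subadditive in $r$. So
\[
\hat d(g,h)=\lim_{r\to\infty}\frac{d_S(g^r,h^r)}r=\inf_{r\ge1}\frac{d_S(g^r,h^r)}r
\]
defines a pseudometric on $G$. Every finite metric space embeds isometrically into some $\ell^\infty_n$, and hence with distortion at most $2$ into $(\Q^n,\|\cdot\|_\infty)$. By Proposition \ref{P:words} and Theorem \ref{T:embed}, it therefore embeds with distortion at most $168C^2$ into the metric space associated to $(G,\hat d)$, using the elements $\iota(v_y)$.

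This bound is the same for all finite metric spaces, so Theorem \ref{T:Mat} applies. It gives $\lambda_1>0$ and elements $g_y\in G$, $y\in Y$, with
\[
\lambda_1d_Y(y,y')\le\hat d(g_y,g_{y'})\le(1+\epsilon/2)\lambda_1d_Y(y,y').
\]
Given $\lambda$, put $r=\lceil\lambda/\lambda_1\rceil$ and $f(y)=g_y^r$. Then $d_S(f(y),f(y'))\ge r\,\hat d(g_y,g_{y'})\ge\lambda d_Y(y,y')$. As $\lambda\to\infty$, the ratio $d_S(f(y),f(y'))/\lambda$ tends to $\hat d(g_y,g_{y'})/\lambda_1$. This gives the upper bound for all large $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cones}]
Consider a cone with scaling factors $\lambda_i\to\infty$, and let $y_1,y_2,\dots$ be dense in a separable metric space $Y$. Choose $n_i\to\infty$ so slowly that, for all large $i$, Theorem \ref{T:universal} applies to $\{y_1,\dots,y_{n_i}\}$ with $\epsilon=1/n_i$ and $\lambda=\lambda_i$. Translate the resulting maps so that they send $y_1$ to the chosen basepoints. Their ultralimit is an isometric embedding of $\{y_1,y_2,\dots\}$ into the cone. It extends to $Y$ because asymptotic cones are complete.
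\end{proof}

\section{An obstruction from stability}\label{S:stable}

In this section $(G,S)$ is as in Theorem \ref{T:no}. We use the following consequence of the stability of free and torsion-free hyperbolic groups.

\begin{theorem}[Sela \cite{Sela}]\label{T:Sela}
Let $G$ be a torsion-free hyperbolic group, and let $\psi(x,y)$ be a first-order formula in the language of groups, with parameters from $G$. Then there is $p$ such that no elements $g_1,\dots,g_p,h_1,\dots,h_p\in G$ have the property that $\psi(g_i,h_j)$ holds if and only if $i\le j$.
\end{theorem}

A finite union of conjugacy classes is first-order definable, and so is $\sep_2$. Indeed, by a theorem of Nielsen, $y,z$ form a basis of $F_2$ exactly when $[y,z]$ is conjugate to $[a,b]^{\pm1}$, and an element of $F_2$ is separable exactly when it commutes with a member of some basis. So for each $k$, Theorem \ref{T:Sela} applies to the formula $d_S(x,y)\le k$ and to its negation.

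Let $\Gamma_{r,N}$ be the graph on $\{0,\dots,r\}^N$ in which points at $\ell^\infty$ distance $1$ are adjacent. Its path metric is the $\ell^\infty$ metric.

\begin{proposition}\label{P:collapse}
For all $k,r\ge1$ there is $N$ with the following property. If $f:\Gamma_{r,N}\to G$ sends adjacent vertices to points at distance at most $k$, then it also sends some two vertices at distance $r$ to points at distance at most $k$.
\end{proposition}

\begin{proof}
Take $p$ from Theorem \ref{T:Sela}, valid for both $d_S(x,y)\le k$ and its negation. For an $r$-element set $A\subset\{1,\dots,N\}$, define a vertex $x_A$ by $x_A(t)=|A\cap[1,t]|$. Call two disjoint $r$-element sets $A,B$ \emph{close} if $d_S(f(x_A),f(x_B))\le k$. Their \emph{pattern} is the word in the letters $\mathsf A,\mathsf B$ that records, in increasing order, to which set each element of $A\cup B$ belongs.

Color each $2r$-element subset of $\{1,\dots,N\}$ by the set of patterns that split it into a close pair. If $N$ is large in terms of $r$ and $p$, Ramsey's theorem gives a monochromatic set $H$ with $2r+2p$ elements. For disjoint $A,B\subset H$, closeness then depends only on the pattern.

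Consider two patterns $\tau=\tau_1\mathsf{AB}\tau_2$ and $\tau'=\tau_1\mathsf{BA}\tau_2$. Distribute the first $|\tau_1|$ and the last $|\tau_2|$ elements of $H$ into sets $A_0,B_0$ according to $\tau_1$ and $\tau_2$. Among the remaining elements choose $s_1<t_1<\dots<s_p<t_p$. The pair $A_0\cup\{s_i\}$, $B_0\cup\{t_j\}$ has pattern $\tau$ if $i\le j$ and pattern $\tau'$ if $i>j$. By the choice of $p$, either both patterns are close or neither is.

Any two patterns are related by a sequence of such swaps. The pattern $(\mathsf{AB})^r$ is close, because it gives $\|x_A-x_B\|_\infty=1$. So the pattern $\mathsf A^r\mathsf B^r$ is close as well, and it gives $\|x_A-x_B\|_\infty=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:no}]
The space $\bigoplus_\N\Z$ with the $\ell^\infty$ metric contains every $\Gamma_{r,N}$ isometrically. So does the connected locally finite graph obtained by listing all the $\Gamma_{r,N}$ in a sequence and joining each to the next by one edge. A coarse embedding of either space would send points at distance $1$ to points at distance at most some $k$. For large $r$, it would also send all pairs at distance $r$ to pairs at distance more than $k$. This contradicts Proposition \ref{P:collapse}.
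\end{proof}

\end{document}
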